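\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title[The CDSW conjecture for $G_2$]
{An elementary proof of the Cachazo-Douglas-Seiberg-Witten
conjecture for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Cachazo, Douglas, Seiberg, and Witten describes the
classical chiral ring of supersymmetric Yang-Mills theory. Etingof and
Kac established it for $G_2$, and one of its consequences for all simple
Lie algebras, using the Kostant-Peterson theory of abelian ideals.
We prove both results without this theory, from a one-line identity and
textbook facts about highest weights.
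\end{abstract}

\maketitle

\section{The CDSW conjecture}

Consider a finite dimensional complex simple Lie algebra $\g$, with dual
Coxeter number $g$, Killing form $(\,,)$, and orthonormal basis $x_i$.
The bigraded algebra $R=\wedge(\g\oplus\g)$ is generated by two copies
$\xi_i,\eta_i$ of this basis, of degrees $(1,0)$ and $(0,1)$.
For any supercommutative algebra $K$, extend the bracket and the form to
$K\otimes\g$ by
$$
[a\otimes x,b\otimes y]=ab\otimes[x,y],\qquad
(a\otimes x,b\otimes y)=ab\,(x,y).
$$
The rule $([u,v],w)=(u,[v,w])$ continues to hold, with no signs.
Introduce the $\g$-invariant elements
$$
X=\sum\xi_i\otimes x_i,\qquad Y=\sum\eta_i\otimes x_i,\qquad
Z=[X,Y]=[Y,X]
$$
of $R\otimes\g$, and let $A$ be the quotient of $R$ by the ideal generated
by the coordinates of $[X,X]$, $[Y,Y]$, and $Z$. Put $S=(X,Y)$. Up to a
nonzero factor, $S$ is the trace of $XY$ in any nontrivial finite
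dimensional simple $\g$-module.

The following statement comes from [CDSW,W], where the classical types
are settled.

\begin{conjecture}\label{cdsw}
(i) $S$ generates the algebra of invariants $A^\g$.

(ii) $S^g=0$ in $A$.

(iii) $S^{g-1}\ne0$ in $A$.
\end{conjecture}

Etingof and Kac [EK] proved the conjecture for $G_2$. Later Kumar [Ku]
proved (i) in all types, and Cederwall and Ferretti [CF] treated the five
exceptional types; see also [E]. In this note we give a simpler proof of
the two results of [EK].

\begin{theorem}\label{main}
Conjecture \ref{cdsw} holds in type $G_2$, where $g=4$. That is,
$1,S,S^2,S^3$ is a basis of $A^\g$, and $S^4=0$.
\end{theorem}

\begin{proposition}\label{diag}
For every simple $\g$, the algebra $A^\g$ is concentrated in the degrees
$(d,d)$. In particular it is even, and $sl(2)$, acting by linear
substitutions in $X,Y$, annihilates it.
\end{proposition}

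{\bf Remark.} Both earlier proofs of Theorem \ref{main}, in [EK] and [CF],
start from the theorem of Kostant and Peterson (see [K1,K2]) which
decomposes $B=\wedge\g/\langle[X,X]\rangle$ into distinct simple modules,
one for each abelian ideal of a Borel subalgebra. To obtain (iii), [EK]
then computes with wedging, contraction, and Lie derivative operators on
$\wedge\g$, and [CF] describes generators of $(B\otimes B)^\g$.
We dispense with all of this. The two facts that we need about the
relations are cases of the single identity \eqref{key} below, and we
assume only complete reducibility and elementary highest weight theory,
including the formula for the Casimir eigenvalue.

The individual ingredients have precedents. From [EK] we take the passage
through $B\otimes B$ and the observation that $\g$ occurs only once in
$B_2\otimes B_2$. The statement of Lemma \ref{cas} is the easy part of
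Kostant's theorem, and selection by Casimir eigenvalue is the method by
which the tables of [CF] were computed. Lemma \ref{mult} is a special
case of the multiplicity formula of [PRV]. The equality $(Z,Z)=0$ is
contained in [E, proof of Proposition 2.2] and in [CF]. Each of these
facts is proved below.

\section{Proof}

Let $B_d$ be the degree $d$ part of $B$, and let $D=B\otimes B$ be the
quotient of $R$ by the relations $[X,X]=[Y,Y]=0$ alone. Thus $A=D/J$,
where the ideal $J$ is generated by the coordinates of $Z$. By complete
reducibility, $D^\g\to A^\g$ is onto. From now on we compute in $D$.

Since the $\xi_i$ anticommute, the Jacobi identity gives
$[X,[X,v]]=\frac12[[X,X],v]=0$. Therefore
\begin{equation}\label{key}
([u,X],[X,v])=(u,[X,[X,v]])=0\qquad\text{for all }u,v\in D\otimes\g.
\end{equation}
We use this twice: first with $u,v\in\g$, and at the very end with $u=v=Y$.

\begin{lemma}\label{cas}
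The Casimir element $C=\sum x_i^2$ acts on $B_d$ by the scalar $d$.
\end{lemma}

\begin{proof}
On $B_1\cong\g$ it acts by $1$. Take two elements $a=(u,X)$, $b=(v,X)$ of
$B_1$, where $u,v\in\g$. Then $x_ia=([x_i,u],X)=(x_i,[u,X])$, so by
\eqref{key}
$$
\sum_i(x_ia)(x_ib)=([u,X],[v,X])=0.
$$
Hence, when $C$ is applied to a product of $d$ elements of $B_1$, the
cross terms in the Leibniz rule vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diag}]
An invariant $t\in B_p\otimes B_q$ satisfies
$(x_i\otimes1)t=-(1\otimes x_i)t$, so $pt=(C\otimes1)t=(1\otimes C)t=qt$.
Thus $D^\g$ and its quotient $A^\g$ are concentrated in the degrees
$(d,d)$. The Cartan element of $sl(2)$ acts in degree $(p,q)$ by $p-q$, so
it kills $A^\g$. Since $sl(2)$ is simple, all of it kills $A^\g$.
\end{proof}

For the rest of the note $\g$ has type $G_2$. Let $\h$ be a Cartan
subalgebra, $\alpha_1,\alpha_2$ the short and the long simple root,
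$\omega_1,\omega_2$ the fundamental weights, and $V(\lambda)$ the simple
module of highest weight $\lambda$. In particular, $\g=V(\omega_2)$.

\begin{lemma}\label{mult}
If $\lambda$ is a multiple of $\omega_1$ or of $\omega_2$, then
$\g\otimes V(\lambda)$ is multiplicity free.
\end{lemma}

\begin{proof}
For a simple module $W$, the multiplicity of $W^*$ is the dimension of the
space of $\g$-maps $f:V(\lambda)\otimes W\to\g$. Let $v\in V(\lambda)$ be
a highest and $w\in W$ a lowest weight vector. Then $v\otimes w$ generates
the tensor product: raising operators produce $v\otimes W$, and lowering
operators then produce the rest. So $f$ is determined by $f(v\otimes w)$.
If $v\otimes w$ has nonzero weight, we are done, because root spaces are
lines. Otherwise $w$ has weight $-\lambda$. Choose $\alpha_i$ orthogonal
to $\lambda$. The root vector $e_{\alpha_i}$ kills both $v$ and $w$, so
$f(v\otimes w)$ lies on the line $\ker\alpha_i\subset\h$.
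\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First we check that $S^3\ne0$ in $D$ and $SZ\ne0$ in $D\otimes\g$.
For $k=3,4,5$, choose root vectors $e_{\pm k}$ for the roots of height
$\pm k$, with $(e_k,e_{-k})=1$. Substitute
$$
X=\sum_{k=3}^5a_k\otimes e_k,\qquad Y=\sum_{k=3}^5b_k\otimes e_{-k},
$$
where $a_k,b_k$ are free anticommuting variables. No root has height
above $5$, so the relations $[X,X]=[Y,Y]=0$ are respected. Let $h\in\h$
satisfy $\alpha_1(h)=\alpha_2(h)=1$. Then $S$ becomes $\sum a_kb_k$, and
$(h,Z)=([h,X],Y)$ becomes $\sum k\,a_kb_k$. So $S^3$ and $S\,(h,Z)$ have
nonzero images, as required. In particular, $B_2$ and $B_3$ are nonzero.

Next we prove (i) and (ii). Write $\rho=\omega_1+\omega_2$ and
$\lambda+\rho=m\omega_1+n\omega_2$, with $m,n\ge1$. The eigenvalue of $C$
on $V(\lambda)$ is
$$
|\lambda+\rho|^2-|\rho|^2=\frac{Q-7}{12},\qquad Q=m^2+3mn+3n^2.
$$
By Lemma \ref{cas}, the constituents of $B_2,B_3,B_4$ have $Q=31,43,55$,
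respectively. Here are all the values of $Q$ not exceeding $55$:
$$
\begin{array}{c|ccccc}
m&1&2&3&4&5\\ \hline
n=1&7&13&21&\mathbf{31}&\mathbf{43}\\
n=2&19&28&39&52&\\
n=3&37&49&&&
\end{array}
$$
Thus $B_2$ is a multiple of $V(3\omega_1)$, $B_3$ is a multiple of
$V(4\omega_1)$, and $B_4=0$. Since $B_{d+1}$ is a quotient of
$\g\otimes B_d$, Lemma \ref{mult} gives first $B_2=V(3\omega_1)$ and then
$B_3=V(4\omega_1)$, while $B_d=0$ for $d\ge4$. By Schur's lemma,
$(B_d\otimes B_d)^\g$ is spanned by the nonzero element $S^d$ for $d\le3$,
and it vanishes for $d\ge4$. Together with Proposition \ref{diag}, this
proves (i) and (ii).

For (iii), suppose that $S^3\in J$. The degree $(3,3)$ part of $J$ is the
image of the $\g$-map
$$
B_2\otimes B_2\otimes\g\to B_3\otimes B_3,\qquad u\mapsto(u,Z).
$$
By complete reducibility, $S^3=(u,Z)$ for an invariant $u$. By Lemma
\ref{mult}, the space $(B_2\otimes B_2\otimes\g)^\g$ has dimension at most
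one, so $u$ is a multiple of the nonzero invariant $SZ$. But \eqref{key}
gives
$$
(SZ,Z)=S\,([Y,X],[X,Y])=0.
$$
Hence $S^3=0$ in $D$, a contradiction.
\end{proof}

\vskip .1in

\centerline{\bf References}
\vskip .05in

[CDSW] F. Cachazo, M. R. Douglas, N. Seiberg, E. Witten,
Chiral rings and anomalies in supersymmetric gauge theory,
JHEP 12 (2002), 071, hep-th/0211170.

[CF] M. Cederwall, G. Ferretti,
The chiral ring of $D=4$, $\mathcal N=1$ SYM with exceptional gauge groups,
Fortschr. Phys. 72 (2024), no. 5, arXiv:2311.12119.

[E] P. Etingof,
On the Cachazo-Douglas-Seiberg-Witten conjecture for simple Lie
algebras, II, math/0312452.

[EK] P. Etingof, V. Kac,
On the Cachazo-Douglas-Seiberg-Witten conjecture for simple Lie algebras,
math/0305175.

[K1] B. Kostant,
Eigenvalues of a Laplacian and commutative Lie subalgebras,
Topology 3 (1965), suppl. 2, 147--159.

[K2] B. Kostant,
On $\bigwedge\g$ for a semisimple Lie algebra $\g$, as an equivariant
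module over the symmetric algebra $S(\g)$,
Adv. Stud. Pure Math. 26 (2000), 129--144.

[Ku] S. Kumar,
On the Cachazo-Douglas-Seiberg-Witten conjecture for simple Lie algebras,
J. Amer. Math. Soc. 21 (2008), 797--808, math/0412201.

[PRV] K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan,
Representations of complex semi-simple Lie groups and Lie algebras,
Ann. of Math. (2) 85 (1967), 383--429.

[W] E. Witten,
Chiral ring of $Sp(N)$ and $SO(N)$ supersymmetric gauge theory in four
dimensions, hep-th/0302194.

\end{document}
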